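\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Shigesada--Kawasaki--Teramoto system with a potential]{Universal dynamics in the \\
Shigesada--Kawasaki--Teramoto cross-diffusion system \\
with an environmental potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The two-species population model of Shigesada, Kawasaki, and Teramoto is studied
on an interval, with no-flux boundary conditions and without reaction terms.
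In a constant environment, an entropy drives its solutions to equilibrium.
It is shown that one smooth, time-independent environmental potential can replace
this relaxation by arbitrary finite-dimensional dynamics. Every vector field is
realized on an attracting invariant manifold, up to fast rotations and a small
error. In particular, the model has stable limit cycles and chaotic solutions,
and it admits no strict Lyapunov functional in general. If one species has no
self-diffusion and ignores the potential, this holds for all positive values of
the linear and cross-diffusion coefficients. It also holds for arbitrarily weak
cross-diffusion if one species is sufficiently mobile and much more sensitive to
the potential than the other. If a cross-diffusion coefficient vanishes, all
solutions with compact positive orbit converge to a steady state.
\end{abstract}

\maketitle


\section{Introduction}

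Shigesada, Kawasaki, and Teramoto (SKT) proposed their model \cite{SKT79} to
explain how two similar species come to occupy different parts of a heterogeneous
habitat. Individuals disperse at a rate that grows with the local densities of
both species, and they drift in an environmental potential. The segregated
distribution is described by a stationary solution of the resulting
cross-diffusion system. As far as we know, it has remained open whether the
time-dependent solutions approach a stationary state when the potential is not
constant. We show that they need not, even in one space dimension and without
births or deaths. The potential alone can produce stable oscillations, chaos,
and, up to fast rotations, any finite-dimensional dynamics.

The densities $u_1$, $u_2$ solve
\begin{equation}\label{1.eq}
  \pa_t u_i = \pa_x\big(\pa_x F_i(u) + b_iu_iU'(x)\big), \quad
  F_i(u) = u_ip_i(u), \quad p_i(u) = a_{i0}+a_{i1}u_1+a_{i2}u_2,
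\end{equation}
for $x\in(0,1)$, $t>0$, and $i=1,2$, together with
\begin{equation}\label{1.bic}
  u_i(0)=u_i^0, \quad \pa_xF_i(u)+b_iu_iU'=0\quad\mbox{at }x=0,1.
\end{equation}
Here $U$ is the potential, $b_i$ is the sensitivity of the $i$th species to it,
and $a_{i0}$, $a_{ii}$, and $a_{ij}$ ($i\neq j$) are the linear, self-, and
cross-diffusion coefficients. Both masses $\int_0^1u_idx$ are conserved.

The existence theory treats the potential as a lower-order term. Global weak
solutions to the two-species model were constructed in
\cite{GGJ03,ChJu04,ChJu06}. For more species, existence is known under detailed
balance or sufficiently strong self-diffusion \cite{CDJ18,CJW23}, and for three
species under a triangle condition \cite{DuHu26}. Global classical solutions for
two species with logistic damping and no potential were obtained recently in
\cite{BGZ26}. The results on convergence to equilibrium that we know of
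\cite{ChJu06,JuZa16,CJW23} concern constant steady states, and they rest on an
entropy. For instance, with the detailed-balance weights $\pi_1=a_{21}$ and
$\pi_2=a_{12}$,
\begin{align*}
  \frac{d}{dt}&\sum_{i=1}^2\pi_i\int_0^1u_i(\log u_i-1)dx
  + \sum_{i=1}^2\pi_i\int_0^1\big(4a_{i0}|\pa_x\sqrt{u_i}|^2
  + 2a_{ii}|\pa_xu_i|^2\big)dx \\
  &{}+ 4a_{12}a_{21}\int_0^1|\pa_x\sqrt{u_1u_2}|^2dx
  = -\sum_{i=1}^2\pi_ib_i\int_0^1U'\pa_xu_i\,dx.
\end{align*}
The right-hand side is harmless for existence, but it destroys the monotonicity.
For a single species, it can be absorbed into a free energy. One may hope that a
better functional does the same for two species, at least for weak
cross-diffusion, in the way that the logarithmic entropy of Chen, J\"ungel, and
Wang \cite{CJW23} replaces the Boltzmann entropy beyond detailed balance.

Our aim is to prove that no such functional exists in general, and to determine
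how complicated the dynamics can be. The mechanism is the following. Suppose that
the first species is rare and fast and that $b_2=0$. Its flux nearly vanishes, so
$\pa_x\log F_1\approx-b_1U'/p_1(u)$. On a hill of the potential of height
$1/\delta$, this species is practically absent. Nevertheless, a perturbation of
$u_2$ of size $\delta$ on the slopes changes the increment of $\log F_1$ across
the hill by an amount of order one. The first species is then redistributed among
the valleys, where it displaces the second species. Thus the hills act as sensors
and the valleys as actuators for the diffusion equation of $u_2$. In the limit,
we obtain the model
\begin{equation}\label{1.lim}
  \pa_t(\xi-n)=\pa_x^2\xi, \quad n=\rho(x)(e^h-1), \quad
  \pa_xh=\Theta'(x)\xi, \quad \int_0^1n\,dx=0,
\end{equation}
where $\xi$ and $h$ are the perturbations of $F_2$ (rescaled) and $\log F_1$.
The functions $\Theta\ge0$ and $\rho\ge0$ have disjoint supports and describe the
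hills and the valleys.

Oscillations caused by a distance between sensor and actuator are known from the
thermostat model of Guidotti and Merino \cite{GuMe97}. The idea of obtaining
complicated dynamics by prescribing Taylor coefficients on a center manifold goes
back, for parabolic equations, to Fiedler and Pol\'a\v{c}ik \cite{FiPo90,Pol95}.
In these works, the feedback or the nonlinearity is at one's disposal. In
\eqref{1.eq}, the nonlinearity is fixed, and the feedback must be generated by one
function $U$, which imposes the sign conditions on $\Theta$ and $\rho$.
Time-periodic solutions have been computed for the SKT model with Lotka--Volterra
terms \cite{BKS21}, and a Hopf bifurcation has been proved for a nonlocal system
with nonreciprocal interactions \cite{GeNi26}. System \eqref{1.eq} is local, has
no reactions, and satisfies detailed balance.

Our hypotheses are the following.
\begin{itemize}
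\item[(A1)] Diffusion: $a_{10},a_{20},a_{12},a_{21}>0$ and $a_{11},a_{22}\ge0$.
\item[(A2)] Drift: $b_1\neq0$ and $b_2\in\R$.
\item[(A3)] Target dynamics: $N\ge1$, $B\subset(0,\infty)^N$ is a closed ball,
the vector field $Q\in C^1(B;\R^N)$ points strictly inward on $\pa B$, and $\eta>0$.
\end{itemize}
Any $C^1$ vector field on a compact subset of $\R^N$ can be translated and
extended so as to satisfy (A3).

\subsection*{Notation}

For $m\in(0,\infty)^2$, let $\mathcal X_m$ be the set of strictly positive
$u\in H^1(0,1;\R^2)$ with $\int_0^1u\,dx=m$. Problem \eqref{1.eq}--\eqref{1.bic}
generates a local semiflow of classical solutions on $\mathcal X_m$ \cite{Ama90}.
A compact set is asymptotically stable if it is stable and attracts a neighborhood
of itself in $\mathcal X_m$. We write $\T=\R/2\pi\mathbb Z$, and $e_j$ is the
$j$th unit vector.

We say that the system {\em realizes $Q$ with accuracy $\eta$} if there are a
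potential $U\in C^\infty([0,1])$, masses $m$, and a $C^1$ embedding of
$B\times\T^N$ into $\mathcal X_m$ whose image $\mathcal M$ has two properties.
First, $\mathcal M$ is positively invariant and asymptotically stable. Second, in
the coordinates $(r,\theta)\in B\times\T^N$, the flow on $\mathcal M$ reads
\begin{equation}\label{1.flow}
  \dot r=\tau\big(Q(r)+E(r,\theta)\big), \quad
  \dot\theta_j=\Omega_j\big(1+E^0_j(r,\theta)\big), \quad j=1,\ldots,N,
\end{equation}
with constants $0<\tau<\eta\min_j\Omega_j$ and with
$\|E\|_{C^1}+\|E^0\|_{C^1}\le\eta$.

\begin{theorem}[Universal dynamics]\label{thm.univ}
Assume (A1)--(A3).
\begin{enumerate}[\rm(i)]
\item There is $\eps_0>0$, independent of $a_{22}$ and $b_2$, such that
\eqref{1.eq}--\eqref{1.bic} realizes $Q$ with accuracy $\eta$ if
$a_{22}+|b_2|<\eps_0$. In particular, if $a_{22}=b_2=0$, one and the same set of
coefficients realizes every $Q$ with every accuracy.
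\item There is $\eps_0>0$, independent of $b_2$, such that
\eqref{1.eq}--\eqref{1.bic} realizes $Q$ with accuracy $\eta$ if $|b_2|<\eps_0$
and $(a_{10},a_{11},a_{12},b_1)$ is multiplied by any factor $\lambda>1/\eps_0$.
\end{enumerate}
\end{theorem}

Part (i) covers the model without self-diffusion of \cite{ChJu06}, for all values
of its diffusion coefficients, when $b_2$ is zero or small. In part (ii), the
ratio $a_{12}a_{21}/(a_{11}a_{22})$ is not affected by $\lambda$ and may be
arbitrarily small. For two species, the condition of \cite{CJW23} amounts to
$a_{12}a_{21}<64a_{11}a_{22}$. So the theorem applies to systems that possess both
the Boltzmann and the logarithmic entropy when $U$ is constant.

\begin{theorem}[Large-time behavior]\label{thm.time}
Assume (A1)--(A2) and let $\ell\in\N$. In both situations of Theorem
\ref{thm.univ}, with $\eps_0$ now depending on $\ell$ instead of $Q$ and $\eta$,
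the following holds.
\begin{enumerate}[\rm(i)]
\item For some smooth potential and some masses, there are at least $\ell$
distinct, nonstationary, asymptotically stable periodic orbits.
\item For some smooth potential and some masses, the semiflow has positive
topological entropy on an asymptotically stable compact set.
\end{enumerate}
In contrast, let $a_{12}a_{21}=0$, $a_{i0}>0$, and $a_{ij}\ge0$, and let $b_i$ and
$U\in C^\infty([0,1])$ be arbitrary. Then:
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{2}
\item Every global solution whose orbit is relatively compact in
$C^1([0,1];(0,\infty)^2)$ converges to a steady state, and this state is
determined by the masses.
\end{enumerate}
\end{theorem}

By (i), no functional decreases strictly along all nonstationary solutions, and
the system is not a gradient flow. If $a_{22}=b_2=0$, we obtain a dichotomy: the
dynamics is convergent in the sense of (iii) if $a_{12}a_{21}=0$, and universal
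otherwise. Our solutions also solve the multi-dimensional problem in any cylinder
over $(0,1)$, although we claim stability only on the interval. The potentials
that we construct are large, and the oscillations have small amplitude. We do not
treat species with comparable sensitivities, and we do not know whether the
rotations in \eqref{1.flow} can be removed.

The proof has three ingredients. First, hills at geometrically decreasing
distances from one valley give \eqref{1.lim} exactly $N$ pairs of imaginary
eigenvalues, the rest of the spectrum being stable. Second, further hills and
weakly populated valleys allow us to prescribe the real parts of all coefficients
of the normal form up to a given order. The sign conditions are no obstacle here,
because the eigenfunctions oscillate in space. Third, we return from
\eqref{1.lim} to \eqref{1.eq}. We do not need to compare solutions in this
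singular limit. It suffices to compare finitely many Taylor coefficients, which
solve ordinary differential equations in $x$, and to exclude large unstable
eigenvalues. Brouwer's theorem then yields the prescribed coefficients exactly.

Section \ref{sec.nf} introduces the normal forms, and Section \ref{sec.lim} treats
the limit model. The two theorems are proved in Sections \ref{sec.proof} and
\ref{sec.time}. Appendix \ref{sec.app} contains three elementary lemmas and the
center manifold theorem that we use.


\section{Normal forms of first-order systems}\label{sec.nf}

Fix $N,K\ge1$, and set $\mathcal A=\{\alpha\in\N_0^N:|\alpha|\le K\}$ and
$M=N\cdot\#\mathcal A$. All systems in this paper will be written as
\begin{equation}\label{2.sys}
  \pa_xZ=f(x,Z)+g(x,Z)\pa_tZ, \quad B_0Z(0)+B_1Z(1)=0.
\end{equation}
Here $Z$ is a real vector whose first component is called $\xi$, and $B_0$, $B_1$
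are square matrices. The vector $f$ and the matrix $g$ are smooth near
$[0,1]\times\{0\}$, and $f(x,0)=0$. A sequence of systems {\em converges} if
$B_0$, $B_1$ are fixed and the $Z$-derivatives of $f$ and $g$ at $Z=0$, up to
order $2K+1$, converge uniformly in $x$.

Let $L_\sigma=D_Zf(x,0)+\sigma g(x,0)$. We call $\sigma\in\C$ an {\em eigenvalue}
if $Z'=L_\sigma Z$ has a nontrivial solution satisfying the boundary condition.
The eigenvalues are the zeros of the entire function
$\Delta(\sigma)=\det(B_0+B_1\Phi_\sigma(1))$, where $\Phi_\sigma$ is the
fundamental matrix with $\Phi_\sigma(0)=I$. A zero is simple if and only if the
eigenfunction $Z$ is unique up to a factor and $W'=L_\sigma W+g(x,0)Z$ has no
solution satisfying the boundary condition. We then call the eigenvalue simple.

Let $0<\omega_1<\cdots<\omega_N$, and let $D_j$ be small disjoint closed discs in
the upper half-plane, centered at $\mathrm i\omega_j$. We call \eqref{2.sys}
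{\em regular} if the following two conditions hold.
\begin{itemize}
\item[(R1)] Each $D_j$ contains exactly one eigenvalue $\sigma_j$. It is simple
and lies in the interior of $D_j$, and its eigenfunction $Z_j$ can be normalized
by $\xi_j(0)=1$. No eigenvalue other than the $\sigma_j$ and $\bar\sigma_j$ has a
nonnegative real part.
\item[(R2)] Let $\beta,\gamma\in\N_0^N$ with $2\le|\beta|+|\gamma|\le2K+1$, and set
$\sigma_{\beta\gamma}=\sum_j(\beta_j\sigma_j+\gamma_j\bar\sigma_j)$. If
$\beta-\gamma\neq\pm e_j$ for all $j$, then $\sigma_{\beta\gamma}$ is not an
eigenvalue. If $\beta-\gamma=e_j$, then the problem
\begin{equation}\label{2.bord}
  W'=L_{\sigma_{\beta\gamma}}W+c\,g(x,0)Z_j, \quad
  B_0W(0)+B_1W(1)=0, \quad W_1(0)=0
\end{equation}
has only the solution $(W,c)=(0,0)$.
\end{itemize}
Condition (R2) follows from (R1) if $\sigma_j=\mathrm i\omega_j$ and
\begin{equation}\label{2.nonres}
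  \sum_{j=1}^Nl_j\omega_j\neq0\quad\mbox{for all }l\in\mathbb Z^N
  \mbox{ with }0<\sum_{j=1}^N|l_j|\le2K+2.
\end{equation}

For $z\in\C^N$, put $I_j=|z_j|^2$. Given numbers $c_{j\alpha}\in\C$ with
$c_{j0}=\sigma_j$, we set
\begin{equation}\label{2.P}
  P_j=\sum_{\alpha\in\mathcal A}c_{j\alpha}I^\alpha, \quad
  \mathcal D=\sum_{j=1}^N\big(P_jz_j\pa_{z_j}+\bar P_j\bar z_j\pa_{\bar z_j}\big).
\end{equation}
A {\em formal solution} consists of such numbers and of a real polynomial
$$
  Z=\sum_{j=1}^N(Z_jz_j+\bar Z_j\bar z_j)
  +\sum_{2\le|\beta|+|\gamma|\le2K+1}Z_{\beta\gamma}(x)z^\beta\bar z^\gamma
$$
that solves \eqref{2.sys}, with $\pa_t$ replaced by $\mathcal D$, up to terms of
degree $2K+2$ and higher. We require that the monomials $z_jI^\alpha$ with
$\alpha\neq0$ do not occur in $\xi(0)$.

\begin{lemma}\label{lem.formal}
A regular system has exactly one formal solution. Suppose that a sequence of
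systems converges to a regular system and that their eigenvalues with
$\re\sigma\ge0$ are uniformly bounded. Then almost all members of the sequence are
regular, and their coefficients $c_{j\alpha}$ converge to those of the limit.
\end{lemma}

\begin{proof}
We argue by induction on the degree. If $\beta-\gamma\neq\pm e_j$ for all $j$, the
coefficient of $z^\beta\bar z^\gamma$ in \eqref{2.sys} gives
$Z_{\beta\gamma}'=L_{\sigma_{\beta\gamma}}Z_{\beta\gamma}+R_{\beta\gamma}$. The
term $R_{\beta\gamma}$ is a polynomial in the Taylor coefficients of $f$, $g$ and
in quantities determined at lower degrees. If $\beta-\gamma=e_j$, we obtain
\eqref{2.bord} for $(Z_{\beta\gamma},c_{j\gamma})$ with an inhomogeneity of the
same kind. The case $\beta-\gamma=-e_j$ is the complex conjugate. By variation of
constants, each of these problems is a square linear system for
$Z_{\beta\gamma}(0)$ and, where present, $c_{j\gamma}$. It is invertible by (R2).

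Along the sequence, $\Phi_\sigma$ and $\Delta$ converge locally uniformly in
$\sigma$. Rouch\'e's theorem and the bound on the eigenvalues give (R1) and the
convergence of $\sigma_j$ and $Z_j$. The finitely many square matrices above
converge as well. This yields (R2) and, by induction, the convergence of the
formal solutions.
\end{proof}

If the system depends smoothly on parameters, the proof shows that its formal
solution does too. Let $\B$ be the closed unit ball of $\R^M$. Consider regular
systems depending continuously on $\nu\in\B$, and define
$\mathcal C(\nu)=(\re c_{j\alpha})\in\R^M$. We call the family {\em flexible} if
there is an invertible matrix $S$ such that $|S\mathcal C(\nu)-\nu|<1$ for all
$\nu\in\B$.

\begin{lemma}\label{lem.flex}
For a flexible family, $\mathcal C(\B)$ is a neighborhood of zero. Suppose that a
sequence of families converges to a flexible family, uniformly in $\nu$, and that
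the eigenvalues with $\re\sigma\ge0$ are uniformly bounded. Then almost all
members of the sequence are flexible.
\end{lemma}

\begin{proof}
For small $y\in\R^M$, the continuous map $\nu\mapsto\nu-S\mathcal C(\nu)+Sy$ sends
$\B$ into itself. A fixed point satisfies $\mathcal C(\nu)=y$. The second claim
follows from Lemma \ref{lem.formal} and the compactness of $\B$.
\end{proof}


\section{The limit model}\label{sec.lim}

Let $\rho,\Theta\in C_c^\infty(0,1)$ be nonnegative with disjoint supports, and
$\rho\not\equiv0$. We write \eqref{1.lim} in the form \eqref{2.sys} for
$Z=(\xi,h,X,Y)$:
\begin{equation}\label{3.lim}
  \pa_x\xi=\pa_tX, \quad \pa_xX=\xi-n, \quad \pa_xY=n, \quad
  \pa_xh=\Theta'\xi, \quad n=\rho(e^h-1),
\end{equation}
with $X=Y=0$ at $x=0,1$. In the linearized problem, $\xi$ determines $h$, since
$\int_0^1\rho h\,dx=0$. Setting $\mathcal K\xi=\rho h$, we see that an
eigenfunction has $\xi\not\equiv0$ and solves
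\begin{equation}\label{3.K}
  \sigma(\xi-\mathcal K\xi)=\xi'', \quad \xi'(0)=\xi'(1)=0.
\end{equation}
The operator $\mathcal K$ is compact on $L^2(0,1)$. The function $\mathcal K\xi$
vanishes on $\supp\Theta$ and depends only on the values of $\xi$ there. Hence
$\mathcal K^2=0$, which will let us exclude large eigenvalues by Lemma
\ref{lem.high}.

\begin{proposition}\label{prop.lim}
There are frequencies $\omega_j$, a function $\Theta$, and functions $\rho_\nu$,
affine in $\nu$ and admissible for $|\nu|<2$, such that the systems \eqref{3.lim}
with $\nu\in\B$ form a flexible family.
\end{proposition}

\begin{proof}
We use $\rho=\Lambda\rho_1+\mu\rho_2$ and $\Theta=\Theta_1/\Lambda+\Theta_2$, where
$\mu>0$ is small and $\Lambda>0$ is large. The functions $\rho_1$, $\Theta_1$ are
supported in $(1/2,1)$, and $\rho_2$, $\Theta_2$ in $(0,1/2)$. We split
$h=h_1/\Lambda+h_2$, where $h_2$ vanishes on $[1/2,1]$, and replace the last two
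equations of \eqref{3.lim} by
\begin{equation}\label{3.split}
  \pa_xh_i=\Theta_i'\xi\ \ (i=1,2), \quad h_2(1)=0, \quad
  n=\Lambda\rho_1(e^{h_1/\Lambda}-1)+\mu\rho_2(e^{h_2+h_1/\Lambda}-1).
\end{equation}
This changes neither the eigenvalues, nor regularity, nor the $c_{j\alpha}$. The
new system makes sense for $\mu=0$, and also for $\Lambda=\infty$, where
$n=\rho_1h_1+\mu\rho_2(e^{h_2}-1)$. Its eigenfunctions solve \eqref{3.K} with a
compact operator $\mathcal K$ that satisfies $\mathcal K^2=0$ and is
norm-continuous in $(\mu,1/\Lambda)$. We take $\Lambda=\infty$ until the last step.

{\em Step 1: Imaginary eigenvalues.} Let $\mu=0$, so that the system is linear.
We choose nonnegative bump functions of unit integral: $\chi_0$ near $x=3/4$,
$\chi_1$ near $x=1$, and $\vartheta_j$ near $x=1-d^j$ for $j=1,\ldots,N$, where
$0<d<1/8$. With numbers $g_j>0$, we set
$$
  \rho_1=2(\chi_0+\chi_1), \quad \Theta_1=\sum_{j=1}^Ng_jd^{2j}\vartheta_j.
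$$
The function $h_1$ is constant on $\supp\chi_0$ and on $\supp\chi_1$. The second
value exceeds the first by $y=-\int_0^1\Theta_1\xi'dx$, and $\int_0^1n\,dx=0$ gives
$n=y(\chi_1-\chi_0)$. Zero is not an eigenvalue: for $\sigma=0$, the function
$\xi$ is constant, so $y=0$, $n=0$, and $\int_0^1\xi\,dx=0$.

For $\sigma\notin(-\infty,0]$ and $k=\sqrt\sigma$, the Neumann Green function of
$\sigma-\pa_x^2$ is
$$
  G(x,x')=\frac{\cosh(k\min\{x,x'\})\cosh(k(1-\max\{x,x'\}))}{k\sinh k}.
$$
The equation for $\xi$ becomes $\xi=\sigma\int_0^1G(\cdot,x')n(x')dx'$. Hence
\begin{equation}\label{3.Psi}
  y=-\int_0^1\Psi n\,dx, \quad\mbox{where }
  \Psi(x')=\sigma\int_0^1\Theta_1(x)\pa_xG(x,x')dx,
\end{equation}
and the eigenvalues off $(-\infty,0]$ are the zeros of $1+T$, where
$T(\sigma)=\int_0^1\Psi(\chi_1-\chi_0)dx$. A simple zero gives a simple
eigenvalue. Indeed, an associated function $W$ at a zero $\sigma_0$ would give a
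solution up to $O((\sigma-\sigma_0)^2)$ with $y\neq0$, and thus $T'(\sigma_0)=0$.

If the bumps are replaced by Dirac masses, then
$$
  T(\sigma)=\sum_{j=1}^Ng_jd^{2j}\sigma\,
  \frac{\sinh(k(1-d^j))+\cosh(3k/4)\sinh(kd^j)}{\sinh k}
  =\sum_{j=1}^Ng_jT_0(d^{2j}\sigma)+O(d^2),
$$
where $T_0(s)=se^{-\sqrt s}$. The error is uniform in the sector
$|\arg\sigma|\le3\pi/4$, because the fraction differs from $e^{-kd^j}$ by
$O(e^{-\re k/8})$. For fixed $d$, the function $T$ for narrow bumps is close to
this one, uniformly in the sector. This follows from
$|\sigma\pa_xG|\le C|\sigma|e^{-c|k|}$ for separated $x$ and $x'$, where $c>0$.

Let $g_*$, $s_*$, and $s(g)$ be as in Lemma \ref{lem.zero}. Choose a small open
disc $D_*$ around $s_*$ and then a small interval $[g_-,g_+]$ around $g_*$. For
$g$ in this interval, $s(g)$ is the only zero of $1+gT_0$ in the closure of $D_*$,
and $|1+gT_0|$ is bounded below on $\pa D_*$ and on the part of $\{\re s\ge0\}$
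outside $D_*$ and its mirror image. Moreover, $\re s(g_-)<0<\re s(g_+)$. Since
$T_0$ tends to zero at $0$ and at $\infty$ in the sector, all but at most one of
the terms $T_0(d^{2j}\sigma)$ are $o(1)$ as $d\to0$, uniformly in $\sigma$.

Now take $d$ small and then the bumps narrow. By Rouch\'e's theorem, for all
$g_1,\ldots,g_N\in[g_-,g_+]$, the function $1+T$ has exactly one zero $\sigma_j$ in
$d^{-2j}D_*$. This zero is simple, and $d^{2j}\sigma_j$ is uniformly close to
$s(g_j)$. Apart from the $\sigma_j$ and $\bar\sigma_j$, there is no zero with
$\re\sigma\ge0$. The Poincar\'e--Miranda theorem provides $g_1,\ldots,g_N$ such
that $\sigma_j=\mathrm i\omega_j$ for all $j$.

We write $k_j=\sqrt{\sigma_j}=(1+\mathrm i)\kappa_j$. Since $\omega_j$ is
comparable to $d^{-2j}$, our choice of $d$ can ensure \eqref{2.nonres} and
\begin{equation}\label{3.gap}
  2\pi\sum_{j=1}^N\frac1{\kappa_j}<\frac1{8M}.
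\end{equation}
On $[0,1/2]$, the component $\xi$ of the $j$th eigenfunction is a nonzero multiple of
$$
  \cosh(k_jx)\int_0^1(\chi_1-\chi_0)(x')\cosh(k_j(1-x'))dx'.
$$
For narrow bumps, the integral is close to $1-\cosh(k_j/4)\neq0$. So we can
normalize $\xi_j=\cosh(k_jx)$ on $[0,1/2]$. With small discs $D_j$, the system is
regular, whatever $\Theta_2$ is. By linearity, its formal solution has degree one,
and $\re c_{j\alpha}=0$ for all $j$ and $\alpha$.

{\em Step 2: Variation of the normal form.} Consider the linear problem at
$\sigma=\sigma_j$ with a source $\tilde n$ supported in $(0,1/2)$, that is, with
$n=\rho_1h_1+\tilde n$. The constraint $\int_0^1n\,dx=0$ now gives
$$
  n=y(\chi_1-\chi_0)+\tilde n-\frac12(\chi_0+\chi_1)\int_0^1\tilde n\,dx.
$$
By \eqref{3.Psi} and $T(\sigma_j)=-1$, this problem is solvable if and only if
$$
  \int_0^1\psi_j\tilde n\,dx=0, \quad\mbox{where }
  \psi_j=\Psi-\frac12\int_0^1\Psi(\chi_0+\chi_1)dx.
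$$
To the left of $\supp\Theta_1$, the function $\Psi$ is a multiple of
$\cosh(k_jx)$. So $\psi_j$ is analytic on $(0,1/2)$. If it vanished identically
there, we would have $\int\Psi\chi_0\,dx=\int\Psi\chi_1\,dx=0$, contradicting
$T(\sigma_j)=-1$.

By Lemmas \ref{lem.high} and \ref{lem.formal}, the system remains regular for
small $\mu$. Let $H_j(x)$ be the component $h_2$ of $Z_j$ at $\mu=0$. We
differentiate the equations for the formal solution at $\mu=0$ and take the
coefficient of $z_jI^\alpha$. The result is the linear problem at $\sigma_j$ with
the additional term $(\pa_\mu c_{j\alpha})g(x,0)Z_j$, as in \eqref{2.bord}. Its
source $\tilde n$ is the coefficient of $z_jI^\alpha$ in
$\rho_2\exp(\sum_l(H_lz_l+\bar H_l\bar z_l))$. The number $\pa_\mu c_{j\alpha}$
depends linearly on $\tilde n$. It vanishes exactly when the problem is solvable
without the additional term, since the normalization can be restored by adding a
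multiple of $Z_j$. Therefore, there are constants $C_j\neq0$ such that, for all
$\alpha\in\mathcal A$,
\begin{equation}\label{3.dc}
  \pa_\mu c_{j\alpha}\big|_{\mu=0}=\frac{C_j}{\alpha!(\alpha+e_j)!}
  \int_0^1\psi_j\rho_2H_j\prod_{l=1}^N|H_l|^{2\alpha_l}dx.
\end{equation}

{\em Step 3: Choice of $\Theta_2$ and $\rho_2$.} We divide $(0,1/2)$ into $4M$
intervals of equal length. From left to right, they are alternately called valleys
and hills. The function $\rho_2$ will be supported in the valleys and $\Theta_2$ in
the hills. For $x$ in a valley,
$$
  H_j(x)=\int_x^{1/2}\Theta_2(x')\,\pa_{x'}\cosh(k_jx')dx',
$$
so $H=(H_1,\ldots,H_N)$ is constant there. By \eqref{3.gap} and Lemma
\ref{lem.cone}, the increment of $H$ across a hill can be any vector of $\C^N$.
Proceeding from right to left, we can thus prescribe $H$ in all $2M$ valleys by a
choice of $\Theta_2\ge0$.

We label the valleys by $(l,\beta,\pm)$, where $1\le l\le N$ and
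$\beta\in\mathcal A$. Since monomials are linearly independent, there are points
$s_\beta\in(0,\infty)^N$ such that the matrix
$(s_\beta^\alpha)_{\alpha,\beta\in\mathcal A}$ is invertible. In the valley
$(l,\beta,\pm)$, we choose a bump $\chi_{l\beta}^\pm\ge0$ such that
$w_j:=C_j\int\psi_j\chi_{l\beta}^\pm dx\neq0$ for all $j$. This is possible because
the $\psi_j$ have isolated zeros. We scale the bump so that
$|w_l|^2(s_\beta)_l=1$. We then prescribe $H$ in this valley in such a way that
$$
  |H_j|^2=(s_\beta)_j, \quad \re(w_jH_j)=\pm\delta_{jl}, \quad j=1,\ldots,N;
$$
the second condition only fixes the phases. Finally, we set
$$
  \rho_2=\sum_{l,\beta}\big((2+\nu_{l\beta})\chi_{l\beta}^++2\chi_{l\beta}^-\big).
$$
Formula \eqref{3.dc} becomes
$$
  \re\pa_\mu c_{j\alpha}\big|_{\mu=0}
  =\frac1{\alpha!(\alpha+e_j)!}\sum_{\beta\in\mathcal A}s_\beta^\alpha\nu_{j\beta}.
$$
The right-hand side defines an invertible linear map $S_0$ of $\nu$.

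{\em Step 4: Conclusion.} We have shown that $\mathcal C(\nu)=\mu S_0\nu+o(\mu)$
as $\mu\to0$, uniformly in $\nu\in\B$. We fix a small $\mu>0$. The family is then
flexible, with $S=(\mu S_0)^{-1}$. The systems \eqref{3.split} converge as
$\Lambda\to\infty$. By Lemmas \ref{lem.high} and \ref{lem.flex}, the family is
still flexible for a large finite $\Lambda$.
\end{proof}


\section{Proof of Theorem \ref{thm.univ}}\label{sec.proof}

We consider the scaled system
\begin{equation}\label{4.eq}
  \eps\pa_tu_1=\pa_x\big(\pa_xF_1(u)+u_1U'\big), \quad
  \pa_tu_2=\pa_x\big(\pa_xF_2(u)+bu_2U'\big)
\end{equation}
with no-flux boundary conditions.

\begin{proposition}\label{prop.main}
Assume (A3), and let $\bar a_{ij}\ge0$ with
$\bar a_{12},\bar a_{21},\bar a_{20}>0$. There is $\eps_1>0$ such that
\eqref{4.eq} realizes $Q$ with accuracy $\eta$ whenever $0<\eps<\eps_1$,
$|b|<\eps_1$, $a_{ij}\ge0$, and $|a_{ij}-\bar a_{ij}|<\eps_1$ for all $i$, $j$.
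\end{proposition}

Theorem \ref{thm.univ} follows by scaling. For (ii), we replace $b_1U$ by $U$ and
obtain \eqref{4.eq} with $\eps=1/\lambda$ and $b=b_2/b_1$. For (i), we replace
$\eps u_2$ by $u_2$ and $\eps b_1U$ by $U$. This gives \eqref{4.eq} with
$b=b_2/(\eps b_1)$ and with the rows of coefficients
$$
  (\eps a_{10},\eps a_{11},a_{12}), \quad (a_{20},a_{21},a_{22}/\eps).
$$
We apply the proposition to the rows $(0,0,a_{12})$ and $(a_{20},a_{21},0)$,
choosing first $\eps$ and then $a_{22}+|b_2|$ small.

It remains to prove Proposition \ref{prop.main}. After rescaling time, we may
assume that $\bar a_{20}+2\bar a_{22}=1$. We decrease $\eta$ so that every vector
field within distance $\eta$ of $Q$ still points strictly inward on $\pa B$.
Approximating $Q_j/(2r_j)$ in $C^1(B)$, we find polynomials
$q_j(r)=\sum_{\alpha\in\mathcal A}q_{j\alpha}r^\alpha$, of some degree $K\ge1$,
such that
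\begin{equation}\label{4.q}
  \big\|(2r_jq_j)_{j=1}^N-Q\big\|_{C^1(B)}<\eta/2.
\end{equation}
Let $\Theta$ and $\rho=\rho_\nu$ be given by Proposition \ref{prop.lim} for these
$N$ and $K$. All limits below are uniform in $\nu\in\B$.

{\em Step 1: Construction of the potential.} In this step and the next one, we
take $a_{ij}=\bar a_{ij}$ and $b=0$. With $p_*=a_{10}+a_{12}>0$, we have
\begin{equation}\label{4.DF}
  DF(0,1)=\begin{pmatrix}p_*&0\\a_{21}&1\end{pmatrix}.
\end{equation}
By the inverse function theorem, for bounded $(\varphi,\xi)$ and small $\delta$,
the equations
$$
  F_1(u)=\frac{\delta p_*}{a_{21}}\varphi, \quad F_2(u)=F_2(0,1)+\delta\xi
$$
have a solution of the form $u_1=\delta\su/a_{21}$, $u_2=1+\delta\sv$. The
functions $\su$ and $\sv$ are smooth in $(\delta,\varphi,\xi)$, also at
$\delta=0$, where
\begin{equation}\label{4.uv}
  \su=\varphi, \quad \sv=\xi-\varphi.
\end{equation}
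For $\delta>0$ and $\varphi>0$, both components of $u$ are positive. We define
$$
  \rho^\delta=(\rho+\sqrt\delta)\exp\bigg(-\frac{p_*\Theta}{a_{12}\delta}\bigg),
  \quad U'=-p_1(u^*)(\log\rho^\delta)',
$$
where $u^*(x)$ corresponds to $\varphi=\rho^\delta(x)$ and $\xi=0$. Both fluxes
vanish at $u^*$, so $u^*$ is a positive steady state. The potential is smooth in
$(x,\nu)$ and constant near $x=0$ and $x=1$.

We describe a solution near $u^*$ by $\xi$ and $h$, where
$\varphi=\rho^\delta e^h$, and we set $X=\int_0^x(\sv-\sv^*)dx'$ and
$Y=\int_0^x(\su-\su^*)dx'$. If $u$ has the same masses as $u^*$, then $X=Y=0$ at
$x=0,1$. We integrate \eqref{4.eq} over $(0,x)$ and divide the first equation by
$F_1(u)$. This gives a system of the form \eqref{2.sys}:
\begin{equation}\label{4.sys}
\begin{aligned}
  &\pa_x\xi=\pa_tX, \quad \pa_xX=\sv-\sv^*, \quad \pa_xY=\su-\su^*, \\
  &\pa_xh=-\delta(\log\rho^\delta)'\,\frac{p_1(u)-p_1(u^*)}{\delta p_1(u)}
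  +\frac{\eps\,\pa_tY}{p_*\rho^\delta e^h}.
\end{aligned}
\end{equation}

{\em Step 2: The limit $\delta\to0$ for $\eps=0$.} Since $\Theta\ge0$ and
$\Theta=0$ on $\supp\rho$, we have, uniformly in $x$,
$$
  \rho^\delta\to\rho, \quad
  -\delta(\log\rho^\delta)'=\frac{p_*}{a_{12}}\Theta'
  -\frac{\delta\rho'}{\rho+\sqrt\delta}\to\frac{p_*}{a_{12}}\Theta'.
$$
Let $n=\rho(e^h-1)$. By \eqref{4.uv},
$$
  \su-\su^*\to n, \quad \sv-\sv^*\to\xi-n, \quad
  \frac{p_1(u)-p_1(u^*)}{\delta p_1(u)}
  \to\frac1{p_*}\bigg(\frac{a_{11}}{a_{21}}n+a_{12}(\xi-n)\bigg),
$$
together with all derivatives with respect to $(\xi,h)$. Because $\Theta'n=0$,
system \eqref{4.sys} with $\eps=0$ converges to \eqref{3.lim}.

In the linearized system, the equation for $h$ and the condition $Y(1)=Y(0)$
determine $h$ as a linear function of $\xi$. Here we use that
$\int_0^1\rho\,dx>0$ and that $\delta$ is small. Writing
$\pa_xX=\xi-\mathcal K_\delta\xi$, we obtain \eqref{3.K} with operators
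$\mathcal K_\delta$ that converge to $\mathcal K$ in norm. By Lemmas
\ref{lem.high} and \ref{lem.flex}, the family \eqref{4.sys} with $\eps=0$ is
flexible for small $\delta$.

We fix such a $\delta$, and with it the potentials $U=U_\nu$. Let
$\gamma_0=1+a_{21}^2/p_*$. In view of \eqref{4.DF}, we can also arrange that the
symmetric part of $\operatorname{diag}(\gamma_0,1)DF(u^*)$ is uniformly positive
definite.

{\em Step 3: The limit $(\eps,b,a)\to(0,0,\bar a)$.} For $(b,a)$ near
$(0,\bar a)$, let $u^*$ solve the ordinary differential equations
$\pa_xF_1(u)=-u_1U'$, $\pa_xF_2(u)=-bu_2U'$, with the same value at $x=0$ as
before. This is a positive steady state that depends smoothly on $(b,a,\nu)$. We
use the variables $\xi=(F_2(u)-F_2(u^*))/\delta$ and $h=\log(F_1(u)/F_1(u^*))$,
and the scaled primitives $X$, $Y$ of $u-u^*$. Then \eqref{4.eq} takes the form
\eqref{2.sys}, and it converges to \eqref{4.sys} with $\eps=0$. For $\eps>0$, its
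eigenvalues are those of the linearization of \eqref{4.eq} on functions of zero
mean, and simple eigenvalues are algebraically simple.

We claim that the eigenvalues with $\re\sigma\ge0$ stay bounded in this limit.
Let $A=DF(u^*)$. The primitive $V=(V_1,V_2)\in H_0^1(0,1;\C^2)$ of an
eigenfunction solves
\begin{align*}
  \eps\sigma V_1&=(A_{11}V_1'+A_{12}V_2')'+U'V_1', \\
  \sigma V_2&=(A_{21}V_1'+A_{22}V_2')'+bU'V_2'.
\end{align*}
We normalize $\|V\|_{L^2}=1$ and test with $(\gamma_0\bar V_1,\bar V_2)$. The real
part gives $\|V'\|_{L^2}\le C$, and the modulus then gives
$$
  |\sigma|\big(\eps\|V_1\|_{L^2}^2+\|V_2\|_{L^2}^2\big)\le C.
$$
Suppose that $|\sigma|\to\infty$ along a sequence. For a subsequence, $\nu$
converges, $V_2\rightharpoonup0$ and $V_1\rightharpoonup v$ in $H_0^1(0,1)$, and
$\|v\|_{L^2}=1$. Consequently, $\eps\sigma$ is bounded, and we may assume that
$\eps\sigma\to\zeta$ with $\re\zeta\ge0$. In the limit,
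$\zeta v=(A_{11}v')'+U'v'$. With the weight $w=\exp(\int U'/A_{11}\,dx)$, this
reads $\zeta wv=(wA_{11}v')'$. Testing with $\bar v$ yields $v=0$, a contradiction.

By Lemma \ref{lem.flex}, there is $\eps_1>0$ such that \eqref{4.eq}, with the
potentials $U_\nu$, is a flexible family for all $(\eps,b,a)$ as in the
proposition. We fix such parameters.

{\em Step 4: Reduction to the center manifold.} For small $s>0$, Lemma
\ref{lem.flex} provides $\nu_s\in\B$ such that
\begin{equation}\label{4.c}
  \re c_{j\alpha}=s^{2K+1/2-2|\alpha|}q_{j\alpha}
  \quad\mbox{for all }j\mbox{ and }\alpha\in\mathcal A.
\end{equation}
Along a sequence $s\to0$, we have $\nu_s\to\nu_0$, and $\mathcal C(\nu_0)=0$. By
(R1), the linearization at $\nu_0$ has $2N$ simple imaginary eigenvalues, and all
other eigenvalues have negative real part. Proposition \ref{prop.cm} gives
locally invariant manifolds of class $C^{2K+3}$ for $\nu$ near $\nu_0$.

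We choose coordinates $z\in\C^N$ on them that diagonalize the linear part and
satisfy the normalization in (R1). By (R2),
$\sigma_{\beta\gamma}\neq\sigma_j$ for the nonlinear monomials of degree at most
$2K+1$ with $\beta-\gamma\neq e_j$. The usual polynomial changes of coordinates
\cite[Chap.~3]{HaIo11} therefore bring the reduced equation into the form
\begin{equation}\label{4.red}
  \dot z_j=z_jP_j(I)+R_j(z), \quad |R(z)|+|z||DR(z)|\le C|z|^{2K+2},
\end{equation}
where the $P_j$ are polynomials of degree at most $K$. The substitutions
$z_j\mapsto z_j(1+\mathrm{const}\cdot I^\alpha)$ preserve this form. We use them,
in increasing order of $|\alpha|$, to remove the monomials $z_jI^\alpha$ with
$\alpha\neq0$ from the Taylor polynomial of $\xi(0)$. All these transformations
depend continuously on $\nu$, so $C$ is uniform near $\nu_0$. Since the manifold
is invariant, the Taylor polynomial of $Z$ on it, together with the $P_j$, is a
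formal solution. By the uniqueness in Lemma \ref{lem.formal}, the coefficients of
$P_j$ are the numbers $c_{j\alpha}$.

Now let $\nu=\nu_s$ and $z_j=s\sqrt{r_j}e^{\mathrm i\theta_j}$, with $r$ in a
neighborhood of $B$. By \eqref{4.c}, $\re P_j=s^{2K+1/2}q_j(r)$. Hence
\eqref{4.red} becomes
$$
  \dot r_j=s^{2K+1/2}\big(2r_jq_j(r)+O(s^{1/2})\big), \quad
  \dot\theta_j=\operatorname{Im}\sigma_j+O(s),
$$
where the errors are measured in $C^1$. In view of \eqref{4.q}, for small $s$ in
our sequence, this is \eqref{1.flow} with $\tau=s^{2K+1/2}$ and
$\Omega_j=\operatorname{Im}\sigma_j$. The vector field points strictly inward on
$\pa B$ and on all nearby concentric spheres. So $\mathcal M=\{r\in B\}$ is
positively invariant and asymptotically stable in the center manifold. By
Proposition \ref{prop.cm}, it is asymptotically stable in $\mathcal X_m$, where
$m=\int_0^1u^*dx$. This proves Proposition \ref{prop.main} and Theorem
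\ref{thm.univ}. \qed


\section{Large-time behavior}\label{sec.time}

We now prove Theorem \ref{thm.time}.

{\em Step 1: Limit cycles.} Let $N=1$, and let $Q$ have $\ell$ zeros with $Q'<0$
in the interior of $B$. On $\mathcal M$,
$$
  \frac{dr}{d\theta}=\frac{\tau}{\Omega_1}\,
  \frac{Q(r)+E(r,\theta)}{1+E^0_1(r,\theta)}.
$$
Fix disjoint small intervals around these zeros. If $\eta$ is small, the
right-hand side points into each interval at its endpoints and has a negative
$r$-derivative inside. The period map is then a contraction of each interval. Its
fixed point gives a periodic orbit, which is nonstationary since $\dot\theta>0$.
It is asymptotically stable in $\mathcal X_m$ by Proposition \ref{prop.cm}. This
shows (i).

{\em Step 2: Chaos.} Let $N=3$. We choose $Q$ such that $B$ contains a solid torus,
with coordinates $(y,\phi)$ in the product of a disc and $\R/\mathbb Z$, on which
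$Q$ is the suspension of Smale's horseshoe map \cite{Sma67}, with $\dot\phi=1$.
There are a square $\Sigma$ in the disc and two disjoint closed strips
$\Sigma_0,\Sigma_1\subset\Sigma$ with the following property. Any path that
crosses $\Sigma$ in the expanding direction has a subpath in $\Sigma_0$ and a
subpath in $\Sigma_1$ whose images cross $\Sigma$ in the same way. This remains
true if the image paths are perturbed by a uniformly small amount; compare
\cite{KeYo01}.

For small $\eta$, the return map of \eqref{1.flow} to $\{\phi=0\}$ is continuous on
$\{y\in\Sigma\}$, and its $y$-component is close to the horseshoe map, uniformly in
$\theta$. We apply the crossing property repeatedly to a path in $\mathcal M$ whose
$y$-component crosses $\Sigma$. By compactness, every sequence of zeros and ones is
the itinerary of some solution through $\Sigma_0$ and $\Sigma_1$. The return times
are comparable to $1/\tau$, and the strips have positive distance. So the number of
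separated orbit segments grows exponentially with their length, which proves (ii).

{\em Step 3: The triangular case.} By symmetry, we may assume that $a_{21}=0$. Let
$u$ and $\tilde u$ be solutions with equal masses that are defined for all
$t\in\R$ and stay in a compact subset of $C^1([0,1];(0,\infty)^2)$. The function
$V=\int_0^x(u_2-\tilde u_2)dx'$ is bounded, vanishes at $x=0,1$, and solves
$$
  \pa_tV=\pa_x(\mathsf a\,\pa_xV)+b_2U'\pa_xV, \quad
  \mathsf a=a_{20}+a_{22}(u_2+\tilde u_2).
$$
Here $\mathsf a\ge a_{20}$, and $\mathsf a$, $\pa_x\mathsf a$ are bounded. For large
$L$ and small $c>0$, the function $e^{-ct}(2e^L-e^{Lx})$ is a positive
supersolution. We compare $\pm V$ with a multiple of it and let the initial time
tend to $-\infty$. This gives $V=0$, so $u_2=\tilde u_2$. The same argument, with
$\mathsf a=a_{10}+a_{11}(u_1+\tilde u_1)+a_{12}u_2$ and with $b_1$ instead of
$b_2$, gives $u_1=\tilde u_1$.

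The $\omega$-limit set of a relatively compact orbit consists of such solutions
and is invariant under time shifts. It is therefore a single steady state, which
depends only on the masses. This proves (iii). \qed


\begin{appendix}
\section{Auxiliary results}\label{sec.app}

\begin{lemma}\label{lem.zero}
Let $T_0(s)=se^{-\sqrt s}$, $\kappa_*=3\pi/2$, $s_*=2\mathrm i\kappa_*^2$, and
$g_*=e^{\kappa_*}/(2\kappa_*^2)$. The only zeros of $1+g_*T_0$ with $\re s\ge0$ are
$s_*$ and $\bar s_*$, and they are simple. The zero $s(g)$ of $1+gT_0$ with
$s(g_*)=s_*$ satisfies $\re s'(g_*)>0$.
\end{lemma}

\begin{proof}
By symmetry, let $k=\sqrt s$ have argument $\phi\in[0,\pi/4]$, and set
$\kappa=\re k$. If $T_0(s)<0$, then $\operatorname{Im}k-2\phi$ is an odd multiple
of $\pi$. Hence $\operatorname{Im}k\ge\pi+2\phi$, $\phi>0$, and
$\kappa\ge(\pi+2\phi)\cot\phi$. The last expression is decreasing, its derivative
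being $(\sin2\phi-\pi-2\phi)/\sin^2\phi$. So $\kappa\ge\kappa_*>2$, and
$$
  |T_0(s)|\le2\kappa^2e^{-\kappa}\le2\kappa_*^2e^{-\kappa_*}=1/g_*.
$$
Equality holds only for $k=(1+\mathrm i)\kappa_*$, where indeed $g_*T_0=-1$. This
zero is simple since $k\neq2$. Implicit differentiation gives
$gs'(g)=2k^2/(k-2)$, whose real part at $g_*$ is $4\kappa_*^3/|k-2|^2>0$.
\end{proof}

\begin{lemma}\label{lem.cone}
Let $0<\kappa_1<\cdots<\kappa_N$ and $k_j=(1+\mathrm i)\kappa_j$. Let $J$ be an
open interval of length greater than $2\pi\sum_j\kappa_j^{-1}$. Then every vector
of $\C^N$ has the form $(\int_J\Theta\,\pa_x\cosh(k_jx)dx)_{j=1}^N$ for some
nonnegative $\Theta\in C_c^\infty(J)$.
\end{lemma}

\begin{proof}
These vectors form a convex cone. If it is not all of $\C^N$, it lies in a real
half-space. Then there is $w\in\C^N\setminus\{0\}$ such that
$f(x)=\re\sum_jw_j\sinh(k_jx)\ge0$ on $J$. Let $\mathcal T_j$ be the translation by
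$\pi/\kappa_j$. It multiplies $e^{\pm k_jx}$ and $e^{\pm\bar k_jx}$ by
$-e^{\pm\pi}$. Hence
$$
  \prod_{j=1}^N(\mathcal T_j+e^\pi)(\mathcal T_j+e^{-\pi})f=0.
$$
The left-hand side is a combination of translates of $f$ with positive
coefficients. Near the left endpoint of $J$, all these translates are nonnegative.
So $f$ vanishes on an interval. The exponentials are linearly independent, and we
arrive at the contradiction $w=0$.
\end{proof}

\begin{lemma}\label{lem.high}
Let $\mathcal K$ be a compact operator on $L^2(0,1)$ with $\mathcal K^2=0$. There
are $c,R>0$ such that the Neumann problem
$\sigma(\xi-\widetilde{\mathcal K}\xi)=\xi''$ has only the trivial solution if
$\|\widetilde{\mathcal K}-\mathcal K\|<c$, $\re\sigma\ge0$, and $|\sigma|>R$. The
constants are uniform on compact families of such operators $\mathcal K$.
\end{lemma}

\begin{proof}
The equation reads $\xi=\mathcal R_\sigma\widetilde{\mathcal K}\xi$, where
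$\mathcal R_\sigma=\sigma(\sigma-\pa_x^2)^{-1}$. For $\re\sigma\ge0$, the cosine
expansion shows that $\|\mathcal R_\sigma\|\le1$ and that $\mathcal R_\sigma\to I$
strongly as $|\sigma|\to\infty$. Since $\mathcal K$ is compact,
$\mathcal R_\sigma\mathcal K\to\mathcal K$ in norm. Thus
$I-\mathcal R_\sigma\widetilde{\mathcal K}$ is close to $I-\mathcal K$, which has
the inverse $I+\mathcal K$. The uniformity follows by a finite covering.
\end{proof}

Finally, we state the center manifold theorem for quasilinear parabolic systems of
Simonett \cite{Sim94,Sim95} in the form that we need. It is applied to
$u-u_\nu^*$ in the invariant space of functions with zero mean. System
\eqref{4.eq} is normally parabolic near a positive state, because its diffusion
matrix has positive trace and determinant. The boundary conditions are of Neumann
type, because $U_\nu'$ vanishes near the boundary.

\begin{proposition}[Center manifold]\label{prop.cm}
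Let $\eps>0$, and let $U_\nu$ and the positive steady states $u_\nu^*$ of
\eqref{4.eq} be smooth in $(x,\nu)$. Suppose that, at $\nu_0$, the linearization on
functions of zero mean has $2N$ simple eigenvalues on the imaginary axis and that
its other eigenvalues have negative real part. Let $l\in\N$. For $\nu$ near
$\nu_0$, there is a locally invariant manifold of dimension $2N$ through $u_\nu^*$
in $\mathcal X_m$, where $m=\int_0^1u_\nu^*dx$. It is a graph over the critical
spectral subspace, and the graph and the reduced vector field are of class $C^l$,
jointly with $\nu$. The distance of a solution from the manifold decays
exponentially, in proportion to its initial value, as long as the solution stays
in a fixed neighborhood of $u_\nu^*$. Consequently, a compact subset of the
manifold in this neighborhood that is asymptotically stable for the reduced flow
is asymptotically stable in $\mathcal X_m$.
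\end{proposition}

\end{appendix}


\begin{thebibliography}{99}

\bibitem{Ama90} H.~Amann. Dynamic theory of quasilinear parabolic equations. II.
Reaction-diffusion systems. {\em Diff. Integral Eqs.} 3 (1990), 13--75.

\bibitem{BGZ26} X.~Bai, H.~Guo, and M.~Zhou. Global classical solutions and uniform
boundedness for the two-species SKT system. Preprint, 2026. arXiv:2612.32914.

\bibitem{BKS21} M.~Breden, C.~Kuehn, and C.~Soresina. On the influence of
cross-diffusion in pattern formation. {\em J. Comput. Dyn.} 8 (2021), 213--240.

\bibitem{ChJu04} L.~Chen and A.~J\"ungel. Analysis of a multi-dimensional parabolic
population model with strong cross-diffusion.
{\em SIAM J. Math. Anal.} 36 (2004), 301--322.

\bibitem{ChJu06} L.~Chen and A.~J\"ungel. Analysis of a parabolic cross-diffusion
population model without self-diffusion. {\em J. Diff. Eqs.} 224 (2006), 39--59.

\bibitem{CDJ18} X.~Chen, E.~Daus, and A.~J\"ungel. Global existence analysis of
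cross-diffusion population systems for multiple species.
{\em Arch. Ration. Mech. Anal.} 227 (2018), 715--747.

\bibitem{CJW23} X.~Chen, A.~J\"ungel, and L.~Wang. The Shigesada--Kawasaki--Teramoto
cross-diffusion system beyond detailed balance.
{\em J. Diff. Eqs.} 360 (2023), 260--286.

\bibitem{DuHu26} B.~Du and P.~Huang. A triangle condition for the
Shigesada--Kawasaki--Teramoto cross-diffusion system. Preprint, 2026.
arXiv:2612.03392.

\bibitem{FiPo90} B.~Fiedler and P.~Pol\'a\v{c}ik. Complicated dynamics of scalar
reaction diffusion equations with a nonlocal term.
{\em Proc. Roy. Soc. Edinb. Sec. A} 115 (1990), 167--192.

\bibitem{GGJ03} G.~Galiano, M.~Garz\'on, and A.~J\"ungel. Semi-discretization in time
and numerical convergence of solutions of a nonlinear cross-diffusion population
model. {\em Numer. Math.} 93 (2003), 655--673.

\bibitem{GeNi26} B.~Gess and P.~Nikolaev. Long-time behaviour and bifurcation
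analysis of a non-reciprocal two-species aggregation-diffusion system on the torus.
Preprint, 2026. arXiv:2611.04655.

\bibitem{GuMe97} P.~Guidotti and S.~Merino. Hopf bifurcation in a scalar reaction
diffusion equation. {\em J. Diff. Eqs.} 140 (1997), 209--222.

\bibitem{HaIo11} M.~Haragus and G.~Iooss. {\em Local Bifurcations, Center Manifolds,
and Normal Forms in Infinite-Dimensional Dynamical Systems}. Springer, London, 2011.

\bibitem{JuZa16} A.~J\"ungel and N.~Zamponi. Qualitative behavior of solutions to
cross-diffusion systems from population dynamics.
{\em J. Math. Anal. Appl.} 440 (2016), 794--809.

\bibitem{KeYo01} J.~Kennedy and J.~Yorke. Topological horseshoes.
{\em Trans. Amer. Math. Soc.} 353 (2001), 2513--2530.

\bibitem{Pol95} P.~Pol\'a\v{c}ik. High-dimensional $\omega$-limit sets and chaos in
scalar parabolic equations. {\em J. Diff. Eqs.} 119 (1995), 24--53.

\bibitem{SKT79} N.~Shigesada, K.~Kawasaki, and E.~Teramoto. Spatial segregation
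of interacting species. {\em J. Theor. Biol.} 79 (1979), 83--99.

\bibitem{Sim94} G.~Simonett. Invariant manifolds and bifurcation for quasilinear
reaction-diffusion systems. {\em Nonlin. Anal.} 23 (1994), 515--544.

\bibitem{Sim95} G.~Simonett. Center manifolds for quasilinear reaction-diffusion
systems. {\em Diff. Integral Eqs.} 8 (1995), 753--796.

\bibitem{Sma67} S.~Smale. Differentiable dynamical systems.
{\em Bull. Amer. Math. Soc.} 73 (1967), 747--817.

\end{thebibliography}
\end{document}
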